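\documentclass[a4paper,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{Que}{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\mG}{\mathcal G}
\newcommand{\tmG}{\tilde{\mathcal G}}
\newcommand{\mB}{\mathcal B}
\newcommand{\mS}{\mathcal S}
\newcommand{\mM}{\mathcal M}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Sharp estimates for Gaussians, balls, and spheres]{Sharp high dimensional estimates for maximal functions associated to Gaussians, balls, and spheres}
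\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ciccone and Wr\'obel proved that, for fixed $p$, the maximal function of the difference between spherical and Gaussian averages has norm $o(1)$ on $L^p(\R^d)$ as $d\to\infty$. We show that for all $d\ge3$ and all $p>d/(d-1)$ this norm is comparable, with absolute constants, to
\[
\frac{(p')^{3/2}}{d-p'}+\min\Big\{1,\frac pd\Big\},\qquad p'=\frac p{p-1}.
\]
This also determines the order of the norm of the spherical maximal operator jointly in $p$ and $d$. For the Hardy--Littlewood maximal operator over balls we prove that the norm is $(1+o(1))p'$ as $d\to\infty$, uniformly in the whole range $1<p\le\infty$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of the main results}
Let $\mB_rf(x)$ and $\mS_rf(x)$ be the averages of $f$ over the Euclidean ball and the sphere with center $x\in\R^d$ and radius $r$. Let $\mG_t=e^{t\Delta}$, and let $\tmG_r=\mG_{r^2/(2d)}$ be the Gaussian average with the same covariance as $\mS_r$. Given a family of operators $\mathcal A_r$, we put $\mathcal A_*f=\sup_{r>0}|\mathcal A_rf|$ and write $\|\mathcal A_*\|_p$ for the norm of $\mathcal A_*$ on $L^p(\R^d)$.

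The main theorem of Ciccone and Wr\'obel \cite[Theorem 1.1]{CW1} says that, for fixed $p\in(1,\infty)$, the three quantities
\begin{equation}\label{three}
\|(\mS-\tmG)_*\|_p,\qquad\|(\mS-\mB)_*\|_p,\qquad\|(\tmG-\mB)_*\|_p
\end{equation}
tend to zero as $d\to\infty$, and that $\|\mG_*\|_p$, $\|\mB_*\|_p$, $\|\mS_*\|_p$ have a common limit $\lambda(p)$. Ciccone, Hormozi, Madrid, Niksi\'nski, and Wr\'obel \cite{CHMNW} have since shown that in every dimension
\begin{equation}\label{chain}
p'=\|\mG_*\|_p\le\|\mB_*\|_p\le\|\mS_*\|_p,
\end{equation}
so that $\lambda(p)=p'$.

Our first result gives the exact order of the first quantity in \eqref{three}, for all exponents for which it is finite. Observe that $p>d/(d-1)$ is equivalent to $p'<d$.

\begin{thm}\label{thm:diff}
For all $d\ge3$ and $d/(d-1)<p\le\infty$ we have, with absolute implicit constants,
\begin{equation}\label{main}
\|(\mS-\tmG)_*\|_p\asymp\frac{(p')^{3/2}}{d-p'}+\min\Big\{1,\frac pd\Big\}.
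\end{equation}
\end{thm}

\begin{corollary}\label{cor}
For fixed $p\in(1,\infty)$, each quantity in \eqref{three} has exact order $1/d$ as $d\to\infty$. Moreover, there is an absolute constant $C$ such that for $d\ge3$ and $d/(d-1)<p\le\infty$,
\begin{equation}\label{sphere}
p'\le\|\mS_*\|_p\le\Big(1+\frac{C\sqrt d}{d-p'}\Big)p'\qquad\text{and}\qquad\|\mS_*\|_p\asymp\Big(1+\frac{\sqrt d}{d-p'}\Big)p'.
\end{equation}
\end{corollary}

Thus, if $p$ varies with $d$, the ratio $\|\mS_*\|_p/p'$ tends to $1$ when $(d-p')/\sqrt d\to\infty$ and to $\infty$ when $(d-p')/\sqrt d\to0$. Our second theorem shows that for balls no restriction on $p$ is needed.

\begin{thm}\label{thm:ball}
There is an absolute constant $C$ such that for all $d\ge1$ and $1<p\le\infty$,
\[
p'\le\|\mB_*\|_p\le(1+Cd^{-1/100})\,p'.
\]
\end{thm}

Here and in \eqref{sphere} the lower bound $p'$ is quoted from \eqref{chain}.

\subsection{Historical background}
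Stein \cite{St76} proved that $\mS_*$ is bounded exactly for $p>d/(d-1)$ when $d\ge3$. The inequality $\|\mG_*\|_p\le p'$ comes from the theorems of Rota and Doob, see \cite[Chapter IV]{St70}. Stein and Str\"omberg \cite{SS} gave dimension-free bounds for fixed $p$, as well as the bound $\|\mB_*\|_p\le C\sqrt d\,p'$ for all $p$. At the endpoint, Spector and Stockdale \cite{SpSt} recently showed that the weak type $(1,1)$ constant of $\mB_*$ is $O(\sqrt d\log d)$.

The rates obtained in \cite{CW1} for $p=2$ are $d^{-1/4}$ for the middle quantity in \eqref{three} and $d^{-1/16+\alpha}$, $\alpha>0$, for the other two. That paper was merged into \cite{CW2}, which also treats log-concave densities. In \cite{CHMNW} it is further shown that, for $1<p<\infty$, one has $\|\mB_*\|_p=p'$ if $d=1$ (see also \cite{Ma}) and $\|\mB_*\|_p>p'$ if $d\ge2$. Some error term in Theorem \ref{thm:ball} is therefore necessary.

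Kwa\'snicki \cite{Kw} derived from Stein's work dimension-free maximal inequalities for radial derivatives of spherical means. For fixed $p$, these and the Taylor expansion \eqref{taylor} below already give the upper bound $C_p/d$ for \eqref{three}. The main difficulty in our theorems is the dependence on $p$.

\subsection{Structure of the paper and our methods}
Stein's method of rotations reduces the main part of Theorem \ref{thm:diff} to the case $p'\asymp d$. In Section \ref{sec:heat} we use the dissipation of $\|\mG_tf\|_p^p$, through a computation of Bakry--\'Emery type \cite{BE}, to pass from one scale to all scales. Section \ref{sec:gauss} contains the estimate at one scale. We write spherical means as integrals of complex Gaussians and apply Beckner's inequality \cite{Be}, whose sharp constant is essential here. Sharp bounds for scalar complex Gaussian kernels are due to Weissler \cite{We}, Epperson \cite{Ep}, and Lieb \cite{Li}; we prove a cruder version for tensors. These tools are combined in Section \ref{sec:smooth}.

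Sections \ref{sec:upper} and \ref{sec:lower} contain the upper and the lower bound in \eqref{main}. Near the critical exponent we also use the Mellin transform, as in Cowling and Mauceri \cite{CM}.

In Section \ref{sec:ball} we prove Theorem \ref{thm:ball}. The total dissipation is at most $p'$. We show that the excess of $\mB_*f$ over $\mG_*f$ is controlled by the part of the dissipation where $\nabla\log\mG_tf$ is large, while $\mG_*f$ is controlled by the remaining part. Section \ref{sec:rem} states what is left open.

\subsection{Notation}
\begin{enumerate}
\item The constants $C$, $c$ and those implicit in $\lesssim$, $\asymp$ are absolute. We always write
\[
n=d/2,\qquad b=d/p'.
\]
With $d_0$ a sufficiently large absolute constant, we often assume
\begin{equation}\label{R}
d\ge d_0,\qquad d/8\le p'<\infty .
\end{equation}
Then $b\le8$, $p\le7/6$, and $n^{p-1}+(p')^{p-1}\lesssim1$.

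\item The heat kernel is $h_w(x)=(4\pi w)^{-n}e^{-|x|^2/(4w)}$, $\re w>0$. We have $\|\nabla h_t\|_1\le\sqrt{n/t}$ and $\|\Delta h_t\|_1\le\sqrt n/t$. Since $|h_w|=(|w|/\re w)^nh_{|w|^2/\re w}$, Cauchy's formula on the circle $|w-t|=t/\sqrt n$ gives, for $d\ge d_0$ and $k\le10$,
\begin{equation}\label{cauchy}
|\Delta^kh_t|\lesssim(\sqrt n/t)^k\int h_{\lambda t}\dd\nu(\lambda),
\end{equation}
with a probability measure $\nu$ on $[1/2,2]$.

\item Let $F_a(z)=\sum_{k\ge0}z^k/((a)_kk!)$, where $(a)_k=\Gamma(a+k)/\Gamma(a)$. For $j\ge0$, the operator $F_{n+j}(nt\Delta)$ is convolution with a radial probability measure on $\{|x|\le2\sqrt{nt}\}$. For $j=1$ it is $\mB_{2\sqrt{nt}}$, and for $j=0$ it is $S_t:=\mS_{2\sqrt{nt}}$. The power series gives
\begin{equation}\label{epd}
\partial_t^jS_t=\frac{n^j}{(n)_j}\Delta^jF_{n+j}(nt\Delta),\qquad(\Delta-\partial_t)\partial_t^jS_t=\frac tn\partial_t^{j+2}S_t+\frac jn\partial_t^{j+1}S_t.
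\end{equation}
In polar coordinates $\mG_t=\E S_{tR/n}$, where $R$ has the Gamma distribution with parameter $n$. Note that $(\mS-\tmG)_*=(S-\mG)_*$.

\item For $0\le\ep\le1$ let $S_t^\ep=S_{(1-\ep)t}\mG_{\ep t}$. If $Z$ is a standard Gaussian vector, then
\begin{equation}\label{xi}
S^\ep_t=\E S_{t\exp\xi_\ep},\qquad\xi_\ep=\log\big|\sqrt{1-\ep}\,e_1+\sqrt{\ep/d}\,Z\big|^2.
\end{equation}
We put $\mM_\ep f=\sup_{\ep\le\delta\le1}S_*^\delta f$ and $A(\ep)=\|\mM_\ep\|_p$. Thus $A(0)=\|\mS_*\|_p$.

\item Tensors carry the Hilbert--Schmidt norm, and $\Div^mH=\sum\partial_{i_1}\cdots\partial_{i_m}H_{i_1\dots i_m}$. If $H$ is a symmetric traceless $m$-tensor, then $Y(x)=H\cdot x^{\otimes m}$ is harmonic and $\E|Y(Z)|^2=m!\,|H|^2$. Hobson's formula $Y(\nabla)[\phi(|x|^2)]=2^mY(x)\phi^{(m)}(|x|^2)$ holds for such $Y$.
\end{enumerate}

\section{Heat flow estimates and a general principle}\label{sec:heat}

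In this section we assume \eqref{R} and fix $0\le f\in C_c^\infty(\R^d)$ with $\|f\|_p=1$. Set
\[
u=u_t=\mG_tf,\qquad v=\nabla u/u,\qquad\av F=\int_0^\infty\!\!\int_{\R^d}F\,u^p\dd x\,\frac{\dd t}t.
\]
Each derivative of $u$, divided by $u$, grows at most polynomially in $x$. This justifies the integrations by parts below. Differentiating $\|u_t\|_p^p$ gives
\begin{equation}\label{diss}
\av{t|v|^2}=\frac1{p(p-1)}\le p'.
\end{equation}
Since $(y,z)\mapsto y^{p-2}z^2$ is convex for $y>0$, we also have
\begin{equation}\label{jensen}
u_t^p|v_t|^2\le u_t^{p-2}(\mG_{t-s}|\nabla u_s|)^2\le\mG_{t-s}(u_s^p|v_s|^2),\qquad0<s<t.
\end{equation}

\begin{lemma}\label{lem:heat}
For $0<\mu\le n^{-1/2}$ we have
\begin{gather}
\av{t^2|\nabla v|^2}+\av{(t\Delta u/u)^2}+\av{(t^2|\Delta^2u|/u-1)_+^p}\lesssim p',\label{heat2}\\
\av{(t^{3/2}|\nabla^3u|/u-\mu)_+^p}\lesssim p'/\mu.\label{heat3}
\end{gather}
\end{lemma}

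\begin{proof}
If $g$ is a tensor field such that $ug$ solves the heat equation, then
\begin{equation}\label{bochner}
\begin{split}
-\frac{\mathrm d}{\mathrm dt}\int u^p|g|^2&=\int u^p\big(2|\nabla g|^2+2(p-1)v\cdot\nabla|g|^2+p(p-1)|g|^2|v|^2\big)\\
&\ge\int u^p\big(|\nabla g|^2+\tfrac{p-1}2|g|^2|v|^2\big),
\end{split}
\end{equation}
because $p\le7/6$. Taking $g=v$, integrating twice in time, and using \eqref{diss}, we get
\[
\av{t^2|\nabla v|^2}+(p-1)\av{t^2|v|^4}\lesssim p'.
\]
Split $t\nabla^2u=tu(v\otimes v+\nabla v)=P_t+Q_t$, where $Q_t=tu\nabla v\,\one_{t|\nabla v|\le1}$. Since $y^p\lesssim y+y^2/p'$ for $y\ge0$,
\begin{equation}\label{PQ}
|Q|\le u,\qquad\av{|P/u|^p}+\av{|Q/u|^2}\lesssim p'.
\end{equation}

Bessel's inequality for Hermite polynomials gives $t^k|\nabla^k\mG_t\varphi|^2\le\mG_t|\varphi|^2$ for $k=1,2$. By duality, using $p'\ge2$ and $\mG_t(u_t^{2-p})\le u_{2t}^{2-p}$, we obtain
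\[
\|t^{k/2}\Div^k\mG_tH\|_p\le\|H\|_p,\qquad\int t^k|\Div^k\mG_tH|^2u_{2t}^{p-2}\le\int|H|^2u_t^{p-2}.
\]
Apply these bounds to $\Delta u_{2t}=\Div\mG_t\nabla u_t$ and $t\Delta^2u_{2t}=\Div^2\mG_t(P_t+Q_t)$. Together with
\begin{equation}\label{elem}
(y+z-\mu)_+^p\le2y^p+2z^2/\mu,\qquad y,z\ge0,\quad0<\mu\le1,
\end{equation}
they give the rest of \eqref{heat2}.

For \eqref{heat3}, let $t\le\tau\le2t$ and $g=\mG_\tau Q_t/u_{t+\tau}$. Then $|g|\le1$ and
\[
t^{3/2}\nabla^3u_{t+\tau}=\sqrt t\,\nabla\mG_\tau P_t+\sqrt t\,u_{t+\tau}\big(v_{t+\tau}\otimes g+\nabla g\big).
\]
We have $\|\sqrt t\,\nabla\mG_\tau P_t\|_p^p\lesssim\sqrt n\|P_t\|_p^p$ and $(\sqrt t|v||g|)^p\le t|v|^2+|g|^2$. By \eqref{bochner}, both $\int u_{t+\tau}^p|g|^2$ and $\int_t^{2t}\!\int u_{t+\tau}^p|\nabla g|^2\dd x\dd\tau$ are at most $\int u_t^{p-2}|Q_t|^2$. Now use \eqref{elem} with $z=\sqrt t|\nabla g|$ and with $\mu/6$ in place of $\mu$, average over $\tau$, and integrate against $\mathrm dt/t$. By \eqref{diss}, \eqref{PQ}, and $(t+\tau)^{3/2}\le6t^{3/2}$, the left side of \eqref{heat3} is $\lesssim p'(\sqrt n+1/\mu)$.
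\end{proof}

The following principle converts these bounds into maximal estimates.

\begin{lemma}\label{lem:principle}
Let $\ep,\mu>0$, and let $X_s$, $s>0$, be fields with values in a Euclidean space. Suppose that $T_tf=T_{t,s}X_s$ whenever $3s\le\ep t\le6s$, where the $T_{t,s}$ are linear. Suppose also that, for some number $N$ and function $U$,
\begin{itemize}
\item[(i)] $\|\sup_{t:\,3s\le\ep t\le6s}|T_{t,s}H|\|_p\le N\|H\|_p$ for all $s$ and $H$;
\item[(ii)] $|T_{t,s}H|\le U$ pointwise whenever $|H|\le u_s$.
\end{itemize}
Then $\|T_*f\|_p\le\mu\|U\|_p+2N\av{(|X|/u-\mu)_+^p}^{1/p}$.
\end{lemma}

\begin{proof}
Let $X_s'=X_s(1-\mu u_s/|X_s|)_+$. By (ii), $|T_tf|\le\mu U+|T_{t,s}X_s'|$ for $s\in[\ep t/6,\ep t/3]$. Averaging over $s$ gives
\[
(T_*f-\mu U)_+^p\le\frac1{\log2}\int_0^\infty\sup_{t:\,3s\le\ep t\le6s}|T_{t,s}X_s'|^p\,\frac{\dd s}s.
\]
Integrate in $x$ and apply (i).
\end{proof}

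\section{Auxiliary lemmas for Gaussians}\label{sec:gauss}

In the next two lemmas we assume \eqref{R}, we let $0\le\theta\le b$ and $0\le m\le3$, and $H$ is a field of symmetric traceless $m$-tensors.

\begin{lemma}\label{lem:chirp}
If $\re w>0$ and $\beta=\im w/\re w$, then
\[
\|\Div^m\mG_wH\|_p\lesssim(\re w)^{-m/2}(1+\beta^2)^{n/2}(1+\sqrt n|\beta|)^{-\theta}\|H\|_p.
\]
\end{lemma}

\begin{proof}
By scaling we may take $1/w=1-i\beta$. Let $K$ be convolution with $h_{1/2}(x)e^{i\beta|x|^2/4}$. Clearly $\|K\|_p\le1$. Beckner's inequality \cite{Be} states that $\|\widehat\varphi\|_{p'}\le p^{d/(2p)}(p')^{-b/2}\|\varphi\|_p$, where $\widehat\varphi(\xi)=\int\varphi(x)e^{-2\pi ix\cdot\xi}\dd x$. Write $h_{1/2}(x-y)=\int h_{1/4}(x-z)h_{1/4}(y-z)\dd z$, expand $|x-y|^2$ in the phase, and apply this inequality for each $z$. For $\beta\ne0$ we get
\[
\Big|\int gK\varphi\Big|\le\Big(\frac{4\pi}{|\beta|}\Big)^bp^{d/(2p)}(p')^{-b/2}\int\|h_{1/4}(\cdot-z)\varphi\|_p\,\|h_{1/4}(\cdot-z)g\|_p\dd z.
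\]
By H\"older's and Young's inequalities, the last integral is at most $\|h_{1/4}\|_p^2\|\varphi\|_p\|g\|_{p'}$. Also $\|h_{1/4}\|_p^2=\pi^{-b}p^{-d/p}$. Hence
\[
\|K\|_p\le\min\{1,(16/(p'\beta^2))^{b/2}\}\lesssim(1+\sqrt n|\beta|)^{-\theta}.
\]
The convolution $K^z$ with $h_{1/2}(x-z)e^{i\beta|x|^2/4}$ differs from $K$ by translations and modulations, so it has the same norm. For a homogeneous harmonic polynomial $Y$ of degree $m$, Hobson's formula gives
\[
Y(\nabla)h_w=(1-i\beta)^{n+m}e^{i\beta|x|^2/4}\,Y(\nabla)h_1,\qquad Y(\nabla)h_1=(-1)^m(Yh_{1/2})*h_{1/2}.
\]
Thus $\Div^m\mG_wH=(-1)^m(1-i\beta)^{n+m}\E K^Z(H\cdot Z^{\otimes m})$. Finally $\E\|H\cdot Z^{\otimes m}\|_p\le\sqrt{m!}\,\|H\|_p$, since $p\le2$.
\end{proof}

\begin{lemma}\label{lem:local}
For $m\le j\le3$, $0\le k\le7$, and $0\le s\le1$,
\[
\Big\|\sup_{|t-1|\le n^{-1/2}}|\partial_t^kF_{n+j}(nt\Delta)\Div^m\mG_sH|\Big\|_p\lesssim n^{k/2}\int_0^\infty\frac{(1+\lambda)^{k-\theta}}{(1+s\lambda^2)^5}\dd\lambda\;\|H\|_p.
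\]
\end{lemma}

\begin{proof}
The Laplace transform of $\rho\mapsto\rho^{a-1}F_a(-\rho\lambda)$ is $\Gamma(a)z^{-a}e^{-\lambda/z}$. Inverting it on the line $z=1-i\beta$, we find
\[
F_{n+j}(nt\Delta)\mG_s=\frac1{2\pi}\int_\R\Gamma(n+j)(nt)^{1-n-j}e^{ntz}\,z^{-n-j}\,\mG_{s+1/z}\dd\beta.
\]
By Stirling's formula, $\Gamma(n+j)(nt)^{1-n-j}e^{nt}=O(\sqrt n)$ on the complex disc $|t-1|\le2n^{-1/2}$. So the $k$-th derivative of the factor depending on $t$ is $O(\sqrt n(\sqrt n+n|\beta|)^k)$ on our interval.

Put $w=s+1/z$ and $\kappa=1+s(1+\beta^2)$. Then $\re w=\kappa/(1+\beta^2)$, $\im w/\re w=\beta/\kappa$, and
\[
\frac{1+\beta^2}{1+\beta^2/\kappa^2}\ge\frac{1+\beta^2}{1+\beta^2/\kappa}=\frac\kappa{1+s}\ge1+\frac{s\beta^2}2.
\]
Lemma \ref{lem:chirp} therefore bounds the norm of $z^{-n-j}\Div^m\mG_w$ by a constant times
\[
\Big(\frac\kappa{1+s}\Big)^{8-n/2}(1+\sqrt n|\beta|)^{-\theta}\lesssim(1+sn\beta^2)^{-5}(1+\sqrt n|\beta|)^{-\theta}.
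\]
It remains to integrate and substitute $\lambda=\sqrt n|\beta|$.
\end{proof}

\begin{lemma}\label{lem:xi}
For $d\ge6$ and $\ep\le1/2$ we have $\E|\xi_\ep-\sqrt{2\ep/n}\,Z_1|\lesssim\ep/\sqrt n$.
\end{lemma}

\begin{proof}
Let $y=e^{\xi_\ep}=1+\sqrt{2\ep(1-\ep)/n}\,Z_1+\ep(|Z|^2/d-1)$. The estimate is clear with $y-1$ in place of $\xi_\ep$. Moreover $0\le y-1-\log y\le(y-1)^2/y$ and $\E(y-1)^4\lesssim(\ep/n)^2$. Since $|x|^{-4}$ is superharmonic, $\E y^{-2}\le4$. The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\section{Smoothed spherical means - verification of the hypotheses of Lemma \ref{lem:principle}}\label{sec:smooth}

We continue to assume \eqref{R}. For $2\le j\le10$ and $0<\ep\le1$, let $N_j(\ep)=\|T_*\|_p$, where
\[
T_t=(\ep/n)^{j/2}\,t^j\,(\partial_\tau^jS_\tau)\,\mG_{\ep t},\qquad\tau=(1-\ep)t.
\]
Differentiate $(\partial_\tau^jS_\tau)\mG_{\ep t}$ in $\ep$ by means of \eqref{epd} and integrate back. For $j=0$ and for $2\le j\le8$, respectively, this gives
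\begin{gather}
\Big\|\sup_{\ep\le\delta\le\ep'}(S^\delta-S^{\ep'})_*\Big\|_p\le\int_\ep^{\ep'}N_2(\delta)\frac{\dd\delta}\delta,\qquad0\le\ep<\ep'\le1,\label{duhamel}\\
N_j(\ep)\lesssim\ep^{j/2}N_j(\tfrac12)+\int_\ep^{1/2}\Big(\frac\ep\delta\Big)^{j/2}\big(N_{j+1}(\delta)+N_{j+2}(\delta)\big)\frac{\dd\delta}\delta,\qquad\ep\le\tfrac12.\label{descent}
\end{gather}

\begin{lemma}\label{lem:top}
Let $0\le\theta\le\min\{b,6\}$ and $0<\mu\le n^{-1/2}$. Then
\begin{align}
N_j(\ep)&\lesssim n^{-1/2}(A(\tfrac14)+p'),&&\tfrac12\le\ep\le1,\quad2\le j\le10,\label{top1}\\
N_j(\ep)&\lesssim\mu A(\ep/4)+\frac{p'}{n\mu}\,\ep^{(\theta-1)/2},&&0<\ep\le\tfrac12,\quad j=9,10.\label{top2}
\end{align}
\end{lemma}

\begin{proof}
By linearity and density it suffices to consider $f$ as in Section \ref{sec:heat}. Below, $c_{n,j}$ denotes numbers comparable to $1$.

For \eqref{top1}, take $X_s=s^2\Delta^2u_s$ and
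\[
T_{t,s}=c_{n,j}(\ep/n)^{j/2}t^js^{-2}F_{n+j}(n\tau\Delta)\Delta^{j-2}\mG_{\ep t-s}.
\]
By \eqref{cauchy}, condition (ii) holds with $U=Cn^{-1}\mM_{1/4}f$. By \eqref{cauchy} and $F_a'=F_{a+1}/a$, the kernels of $T_{t,s}$ and $t\partial_tT_{t,s}$ have $L^1$ norms $O(n^{-1/2})$. So (i) holds with $N\lesssim n^{-1/2}$. Apply Lemma \ref{lem:principle} with threshold $1$, and use \eqref{heat2}.

For \eqref{top2}, let $X_s$ be the traceless part of $s^{3/2}\nabla^3u_s$. For a unit vector $e$, the traceless part of $e^{\otimes3}$ has squared norm $\frac{d-1}{d+2}$. Hence $\Div^3X_s=\frac{d-1}{d+2}s^{3/2}\Delta^3u_s$, and by \eqref{epd} we may take
\[
T_{t,s}=c_{n,j}(\ep/n)^{j/2}t^js^{-3/2}\,\partial_\tau^{j-3}F_{n+3}(n\tau\Delta)\Div^3\mG_{\ep t-s},
\]
acting on symmetric traceless fields.

To check (i), cover the admissible $t$ by $O(\sqrt n)$ intervals $I$ of relative length $n^{-1/2}$. Write $\mG_{\ep t-s}H=\mG_sH_t$ with $H_t=\mG_{\ep t-2s}H$. Then $\int_I\|\partial_tH_t\|_p\dd t\lesssim\|H\|_p$. By the fundamental theorem of calculus and Minkowski's inequality, it is thus enough to estimate the supremum over $I$ with $H_t$ replaced by a fixed field. Rescale so that $\tau=1$ at a point of $I$; then $s\asymp\ep$. Lemma \ref{lem:local} with $k=j-3\ge\theta$ gives
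\[
N\lesssim\sqrt n\,(\ep/n)^{j/2}\ep^{-3/2}\,n^{(j-3)/2}\ep^{-(j-2-\theta)/2}=n^{-1}\ep^{(\theta-1)/2}.
\]

To check (ii), let $r=2\sqrt{n\tau}$ and let $\omega$ be uniform on the unit sphere. Hobson's formula, applied on the Fourier side, shows that for traceless $H$
\[
F_{n+3}(n\tau\Delta)\Div^3H(x)=(n)_3(n\tau)^{-3/2}\,\E\big(H(x+r\omega)\cdot\omega^{\otimes3}\big).
\]
Put $s'=\ep t-s$. Since a fixed polynomial in $y$ is $O(\cosh(y/2))$, we have $|\partial_\omega^ih_{s'}(z)|\lesssim(s')^{-i/2}\sum_\pm h_{s'}(z\pm\sqrt{s'}\omega)$ for $i\le7$. Hence, if $|H|\le u_s$,
\[
\big|r^i\partial_r^i\,\E\big(\mG_{s'}H(x+r\omega)\cdot\omega^{\otimes3}\big)\big|\lesssim(n/\ep)^{i/2}\sum_\pm\mS_{r\pm\sqrt{s'}}\,u_{\ep t}(x)\lesssim(n/\ep)^{i/2}\mM_{\ep/4}f(x).
\]
So (ii) holds with $U=C\mM_{\ep/4}f$. Lemma \ref{lem:principle} and \eqref{heat3} now give \eqref{top2}.
\end{proof}

Let $\Xi(p,d)$ be the norm of $f\mapsto\sup_t|t^2\partial_t^2S_tf|$ on $L^p(\R^d)$.

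\begin{proposition}\label{prop}
There is an absolute constant $C_0$ such that the following hold under \eqref{R}.
\begin{itemize}
\item[(a)] If $0\le\theta\le\min\{b,1-C_0/\sqrt n\}$, then $N_2(\ep)\lesssim p'n^{-1/2}\ep^{(\theta-1)/2}$ and $A(\ep)\le3p'\ep^{(\theta-1)/2}$.
\item[(b)] If $b\ge1+C_0/\sqrt n$, then $\|(S-\mG)_*\|_p\lesssim\sqrt n/(b-1)$.
\item[(c)] If $b\ge6$, then $\Xi(p,d)\lesssim n^{3/2}$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) For $\delta\ge\ep$, the kernel of $S_t^\delta$ is at most $C_d\ep^{-1/2}h_{2t}$, with a constant depending on $d$. Therefore $K=\sup_\ep A(\ep)/W(\ep)$ is finite for $W(\ep)=\ep^{(\theta-1)/2}+\eta\ep^{-1/2}$, $\eta>0$. Use Lemma \ref{lem:top} with $\mu=n^{-1/2}$, and then \eqref{descent} for $j=8,7,\dots,2$. This gives $N_2\lesssim n^{-1/2}(K+p')W$. By \eqref{duhamel} and $\|\mG_*\|_p\le p'$,
\[
K\le p'+\frac{C(K+p')}{(1-\theta)\sqrt n}.
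\]
For large $C_0$ it follows that $K\le3p'$. Now let $\eta\to0$.

(b) Here $A(0)<\infty$ by Stein's theorem. Take $\theta=\min\{b,2\}$, $\alpha=(\theta-1)/4$, and $\mu=n^{-1/2}\ep^\alpha$. As before, $N_2(\ep)\lesssim n^{-1/2}(A(0)+p')\ep^\alpha$. Thus
\[
A(0)-p'\le\|(S-\mG)_*\|_p\le\frac{C(A(0)+p')}{\alpha\sqrt n}.
\]
For large $C_0$ we get $A(0)\le3p'\lesssim n$, and (b) follows.

(c) Take $\theta=6$ and $\mu=n^{-1/2}\ep^{5/4}$. Since $A(0)\lesssim n$, Lemma \ref{lem:top} and \eqref{descent} give $N_j(\ep)\lesssim\sqrt n\,\ep^{5/4}$ for $j\ge3$, and then $N_2(\ep)\lesssim\sqrt n\,\ep$. Multiply by $n/\ep$ and use Fatou's lemma as $\ep\to0$.
\end{proof}

\section{Proof of the upper bound in Theorem \ref{thm:diff}}\label{sec:upper}

\subsection{Exponents close to $d/(d-1)$}
Let $d\ge d_0$ and $1<b\le7$. The required bound is then $\sqrt n/(b-1)$. By Proposition \ref{prop}(b), we may assume that $b<1+C_0/\sqrt n$. In this case $p'\lesssim\sqrt n/(b-1)$, so it suffices to estimate $\|\mS_*\|_p$.

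For a Schwartz function $f$ and $x\in\R^d$, put $\varphi(\ell)=S_{e^\ell}f(x)$. Let $\phi$ be smooth, equal to $1$ on $[-1,1]$, and supported in $[-2,2]$. Set $\tau_k=2^k\sqrt n$ and $\ep_k=4^{-k}$, and let $k_0$ be a large absolute constant. Decompose $\varphi=\sum_{k\ge k_0}\varphi_k$ using the Fourier multipliers $\phi(\cdot/\tau_{k_0})$ and $\phi(\cdot/\tau_k)-\phi(\cdot/\tau_{k-1})$, $k>k_0$, in the variable $\ell$. Let $R_k(q)$ be the norm of $f\mapsto\sup_\ell|\varphi_k(\ell)|$ on $L^q(\R^d)$.

Write $E_\ep g=\E g(\cdot+\xi_\ep)$. By Lemma \ref{lem:xi} and Bernstein's inequality, for $\lambda=1,2$ the operator $E_{\lambda\ep_k}$ acts on $\varphi_k$ as the multiplier $\exp(-\lambda\tau^2/\tau_k^2)$, up to a uniform error $O(2^{-k}\|\varphi_k\|_\infty)$. The function $e^{-y^2}-e^{-2y^2}$ does not vanish for $1/2\le|y|\le2$. Inverting it there and absorbing the error, we get for $k>k_0$
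\[
\|\varphi_k\|_\infty\lesssim\|(E_{\ep_k}-E_{2\ep_k})\varphi_k\|_\infty\lesssim(S^{\ep_k}-S^{2\ep_k})_*f(x).
\]
Likewise $\|\varphi_{k_0}\|_\infty\lesssim S_*^{\ep_{k_0}}f(x)$. Define $q$ by $d/q'=b_0:=1-C_0/\sqrt n$. Proposition \ref{prop}(a) and \eqref{duhamel} yield
\begin{equation}\label{Rq}
R_{k_0}(p)\lesssim p',\qquad R_k(q)\lesssim\sqrt n\,2^{k(1-b_0)}\quad(k>k_0).
\end{equation}

Away from the origin, the Fourier transform of $\ell\mapsto F_n(-e^\ell)$ is $\Gamma(-i\tau)\Gamma(n)/\Gamma(n+i\tau)$. This is $O(\Gamma(n)|\tau|^{-n})$ for $|\tau|\ge1$. The operators $(-\Delta)^{i\tau}$ are unitary on $L^2$, so Fourier inversion gives
\[
R_k(2)\le n^{Cn}\,2^{k(1-n)}\qquad(k>k_0).
\]
We interpolate with \eqref{Rq}. We have $b=(1-\vartheta)b_0+\vartheta n$ with $\vartheta\lesssim n^{-3/2}$, so $n^{Cn\vartheta}\lesssim1$. Hence $R_k(p)\lesssim\sqrt n\,2^{k(1-b)}$ for $k>k_0$. Summation over $k$ gives $\|\mS_*\|_p\lesssim\sqrt n/(b-1)$.

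\subsection{Exponents with $7\max\{p,p'\}\le d$}
Let $d\ge d_0$. We claim that in this range
\begin{equation}\label{Xi}
\Xi(p,d)\lesssim(p')^{3/2}+p.
\end{equation}
Spherical means are averages of spherical means over subspaces, so $\Xi(p,d)$ is non-increasing in $d$; see \cite[Section 2.5]{Kw}. If $\max\{p,p'\}\ge d_0/7$, we may thus assume that $d=\lceil7\max\{p,p'\}\rceil$. The remaining exponents then follow by interpolation in dimension $d_0$. For $p\le2$ the claim is now Proposition \ref{prop}(c).

Suppose that $p\ge2$ and $7\le d/p\le8$. Duality and Lemma \ref{lem:local}, with $m=s=0$ and $\theta=7$, give
\[
\|t^k\partial_t^kF_{n+i}(nt\Delta)\|_p\lesssim n^{k/2},\qquad k\le5,\quad i=0,1.
\]
Let $T_t^j=t^j\partial_t^jS_t$ and $\psi(\lambda)=\lambda(1+\lambda)^{-1}(1+\lambda/n)^{-1}$. By \eqref{epd},
\[
(t\Delta)^{-1}T_t^j=t^{j-1}\partial_t^{j-1}F_{n+1}(nt\Delta),\qquad t\Delta T_t^j=(1+j/n)T_t^{j+1}+T_t^{j+2}/n.
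\]
Since $1/\psi(\lambda)=1/\lambda+1+1/n+\lambda/n$, it follows that $\|T_t^jf\|_p\lesssim n^{j/2}\|\psi(-t\Delta)f\|_p$ for $j=2,3$. The operator $\psi(-t\Delta)$ has norm at most $2$ on $L^\infty$, and $\int_0^\infty\psi^2\dd\lambda/\lambda\lesssim\log n$. By interpolation, as $(\log n)^{1/p}\lesssim1$,
\[
\Big(\int_0^\infty\|T_t^jf\|_p^p\frac{\dd t}t\Big)^{1/p}\lesssim n^{j/2}\|f\|_p,\qquad j=2,3.
\]
Finally $\sup_t|T_t^2f|^p\le p\int_0^\infty|T_t^2f|^{p-1}|2T_t^2f+T_t^3f|\dd t/t$. Hence $\Xi(p,d)\lesssim n^{1+1/(2p)}\lesssim p$, which proves \eqref{Xi}.

Taylor's formula gives, for $\rho>0$,
\begin{equation}\label{taylor}
|S_{t\rho}f-S_tf-(\rho-1)t\partial_tS_tf|\le(\rho-1-\log\rho)\sup_s|s^2\partial_s^2S_sf|.
\end{equation}
For $\rho=R/n$ we have $\E\rho=1$ and $-\E\log\rho\le\E\rho^{-1}-1=1/(n-1)$. Therefore $\|(S-\mG)_*\|_p\le\Xi(p,d)/(n-1)$, as required.

\subsection{The remaining cases}
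If $p\ge2$ and $d<\max\{7p,d_0\}$, the right side of \eqref{main} is comparable to $1$, and we use the dimension-free bound for $\mS_*$ from \cite{SS}. If $p\le2$ and $3\le d<d_0$, the constants may depend on $d$. Then $\mS_*$ is dominated by a sum of maximal operators with weak type $(1,1)$ bounds $O(2^k)$ and $L^2$ bounds $O(2^{k(1-n)})$; see \cite[Section 6.5]{Gr}. Interpolation and summation give $\|\mS_*\|_p\lesssim1/(b-1)$. \qed

\section{Lower bounds - end of the proofs of Theorem \ref{thm:diff} and Corollary \ref{cor}}\label{sec:lower}

\subsection{Gaussians in fewer variables}
Let $D_t=\mG_t-\E\mG_{tR/n}=\E(S-\mG)_{tR/n}$, so that $\|D_*\|_p\le\|(S-\mG)_*\|_p$. For $k\le d$, the norm of $D_*$ on $\R^d$ dominates the norm of the operator on $\R^k$ defined with the same $R$ and $n$. To see this, tensor with increasingly wide dilates of a fixed function of the other variables, and consider finitely many $t$ at a time.

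On $\R^k$ take $f=h_1$, which has norm at most $1$ in every $L^q$. For $2\le a\le3$ let
\[
g_a(x)=(\rho e^{1-\rho})^{k/2},\qquad\rho=|x|^2/(2ka).
\]
Then $0\le g_a\le1$, $\|g_a\|_1\le C^k$, and $g:=\int_2^3g_a\dd a\lesssim k^{-1/2}$. A Gamma integral gives
\[
\int h_{\lambda a}\,g_a=c_k\Big(1-\frac{(\lambda-1)^2}{(\lambda+1)^2}\Big)^{k/2},\qquad c_k=\Big(\frac e{2k}\Big)^{k/2}\frac{\Gamma(k)}{\Gamma(k/2)}\asymp1.
\]
This is maximal at $\lambda=1$, and $|R/n-1|\ge cn^{-1/2}$ with probability at least $1/2$. Consequently
\begin{equation}\label{pair}
\int g_a\,D_{a-1}f\gtrsim k/d.
\end{equation}
If $p\ge2$, choose $k=\lfloor\min\{p,d\}\rfloor$. Then $\|g_2\|_p\lesssim1$, and since $D_1$ is symmetric, $\|D_1\|_p\gtrsim k/d$. This is the lower bound in \eqref{main}.

If $p\le2$, choose $k=\lfloor p'\rfloor$. Then $\|g\|_{p'}\le\|g\|_\infty^{1/p}\|g\|_1^{1/p'}\lesssim k^{-1/2}$. Integrating \eqref{pair} in $a$ gives $\|D_*\|_p\gtrsim(p')^{3/2}/d$.

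\subsection{Exponents close to $d/(d-1)$}
It remains to consider the case in which
\[
\kappa:=(d-1)(p-1)-1=\frac{d-p'}{p'-1}
\]
is smaller than a suitable absolute constant. The required lower bound is then $\sqrt d/\kappa$.

Testing on truncations of $|x|^{-d/p}$ with radius $r=|x|$, and evaluating a Beta integral, we get
\begin{equation}\label{power}
\|\mS_*\|_p\ge\mS_1(|\cdot|^{-d/p})(e_1)=\frac{2^{b-2}\,\Gamma(n)\,\Gamma(\frac{b-1}2)}{\sqrt\pi\,\Gamma(n-1+\frac b2)}\asymp\frac{d^{1-b/2}}\kappa.
\end{equation}
If $\kappa\le1/d$, this is $\gtrsim\sqrt d/\kappa$, and we may subtract $\|\mG_*\|_p\le d$.

If $\kappa\ge1/d$, take $f=h_1$ on $\R^d$. Then
\[
\|\mG_*f\|_p\le1+\int_1^\infty\|\Delta h_t\|_p\dd t\lesssim\sqrt d\int_1^\infty t^{-1-b/2}\dd t\lesssim\sqrt d.
\]
The function $\mS_rf$ is the density of $r\omega+\sqrt2Z$. The length of this vector has the law of $|re_1+\sqrt2Z|$, so its variance is at most $2$ by the Gaussian Poincar\'e inequality. As $r$ varies, its mean takes every value in $[\sqrt{2d},\infty)$. Hence $\mS_*f$ has integral at least $1/2$ over each shell
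\[
\Sigma_i=\{x:||x|-\rho_i|<2\},\qquad\rho_i=\sqrt{2d}+4i,\quad i\ge0.
\]
Since $|\Sigma_i|\le(C\rho_i/\sqrt d)^{d-1}$, H\"older's inequality gives
\[
\|\mS_*f\|_p^p\gtrsim\sum_i|\Sigma_i|^{1-p}\gtrsim\sum_i(\rho_i/\sqrt d)^{-1-\kappa}\gtrsim\sqrt d/\kappa.
\]
Here $(\sqrt d/\kappa)^{1/p'}\lesssim1$, so $\|\mS_*f\|_p\gtrsim\sqrt d/\kappa$. Subtracting $\|\mG_*f\|_p$ completes the proof of Theorem \ref{thm:diff}. \qed

\subsection{Proof of Corollary \ref{cor}}
Fix $p$ and let $d$ be large. By \eqref{taylor} with $\rho=2$, the operator $\sup_t|t\partial_tS_t|$ has a dimension-free bound. Ball averages correspond to $\rho$ with density $n\rho^{n-1}$ on $[0,1]$, for which $\E(1-\rho)\le-\E\log\rho=1/n$. So \eqref{Xi} and \eqref{taylor} bound all the quantities in \eqref{three} by $C_p/d$. For the reverse inequalities, evaluate the multipliers of $S_1$, $\mB_{2\sqrt n}$, $\mG_1$ at $-\Delta=1$. Up to $O(n^{-2})$, they equal $e^{-1}(1-\frac1{2n})$, $e^{-1}(1+\frac1{2n})$, and $e^{-1}$.

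The upper bound in \eqref{sphere} follows from \eqref{main} for $p\le\sqrt d$, and by interpolation with $\|\mS_*\|_\infty=1$ for larger $p$. The lower bounds follow from \eqref{chain}, \eqref{main}, and $\|(\mS-\tmG)_*\|_p\le2\|\mS_*\|_p$. \qed

\section{Balls - proof of Theorem \ref{thm:ball}}\label{sec:ball}

For $d<d_0$ the theorem follows from \cite{SS}, and for $p'\le d/2$ from \eqref{sphere}. So let $d\ge d_0$ and $p'\ge d/2$. It suffices to consider $f$ as in Section \ref{sec:heat}, whose notation we keep. Set
\[
L=n^{1/100},\qquad\mathcal H=\{(x,t):t|v|^2\ge nL^{-4}\},\qquad D=\av{t|v|^2\one_{\mathcal H}}\le p'.
\]

\subsection{A refinement of the Rota--Doob bound}

\begin{lemma}\label{lem:doob}
We have $\|\mG_*f\|_p^p+D\le(1+C/L)p'$.
\end{lemma}

\begin{proof}
Let $\delta=n^{-3/4}$ and $t_j=t_0e^{-j\delta}$, $0\le j\le m$. Let $W_t$ be Brownian motion with generator $\Delta$, started from Lebesgue measure. In this proof $\E$ denotes the resulting $\sigma$-finite integral. The sequence $M_j=u_{t_j}(W_{t_j})$ is a martingale for $\mathcal F_j=\sigma(W_{t_0},\dots,W_{t_j})$, and $\E(M_j\mid W_0)=u_{2t_j}(W_0)$.

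Let $H_j$ be the event $(W_{t_j},t_j)\in\mathcal H$. We restart the running maximum after each such event. That is, put $Y_0=M_0$, let $Y_{j+1}=M_{j+1}$ on $H_j$, and let $Y_{j+1}=\max\{Y_j,M_{j+1}\}$ elsewhere. Then
\[
\|\max_ju_{2t_j}\|_p^p\le\E\max_jM_j^p\le\E Y_m^p+\sum_{j<m}\E Y_j^p\one_{H_j}.
\]
We use the following modification of Burkholder's function for Doob's inequality \cite{Bu}:
\[
U(x,y)=y^p-p'xy^{p-1}+(p'+L)x^p.
\]
It satisfies $U(x,x)=(1+L)x^p$ and $U(x,\max\{x,y\})\le U(x,y)$. Minimizing in $x$ shows that
\[
U(x,y)\ge\big(1-(1+L/p')^{1-p'}\big)y^p\ge(1-2/L)y^p.
\]
Write $U_j=U(M_j,Y_j)$ and $\Delta_j=\E(M_{j+1}^p\mid\mathcal F_j)-M_j^p$. Then $\E(U_{j+1}\mid\mathcal F_j)$ equals $(1+L)(M_j^p+\Delta_j)$ on $H_j$, and is at most $U_j+(p'+L)\Delta_j$ elsewhere. Summing, and using $\E M_m^p\le1$, we obtain
\[
\E U_m+\sum_{j<m}\E U_j\one_{H_j}+\sum_{j<m}\E\big((p'-1)\Delta_j-(1+L)M_j^p\big)\one_{H_j}\le p'+L.
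\]
By Duhamel's formula and \eqref{jensen}, with the functions evaluated at $W_{t_j}$,
\[
(p'-1)\Delta_j=p\int_{t_{j+1}}^{t_j}\mG_{t_j-s}(u_s^p|v_s|^2)\dd s\ge(1-e^{-\delta})\,t_j|v_{t_j}|^2M_j^p.
\]
Since $1-e^{-\delta}-(1+L)L^4/n\ge(1-2/L)\delta$, we conclude that
\[
\|\max_ju_{2t_j}\|_p^p+\delta\sum_{j<m}\int t_j|v_{t_j}|^2u_{t_j}^p\one_{\mathcal H}(x,t_j)\dd x\le\frac{p'+L}{1-2/L}.
\]
Let the grid increase to $\{e^{\delta(j+\vartheta)}:j\in\mathbb Z\}$. The function $t^nu_t(x)$ is log-convex in $1/t$, so $\mG_*f\le e^{Cn\delta^2}\sup_ju_{2t_j}$. Averaging over $\vartheta\in[0,1]$ turns the sum into $D$.
\end{proof}

\subsection{Rapid decrease of ball averages}
Fix a smooth non-decreasing function $\chi$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. Put $\Psi=\chi^{\lceil\log n\rceil}$. Considering the cases $\chi\ge e^{-30}$ and $\chi<e^{-30}$, we see that
\begin{equation}\label{Psi}
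|\Psi^{(i)}|\le L(\Psi+n^{-20}),\qquad i\le3.
\end{equation}
With $B_r$ the ball of radius $r$ centered at the origin, define
\[
k(z)=|B_r|^{-1}\Psi\big(Ln(1-|z|^2/r^2)\big),\qquad\bar k=k+n^{-20}\one_{B_r}/|B_r|.
\]
Define $k^\sharp$ like $k$, with $L\Psi'$ in place of $\Psi$. Let $w=k*f$ and $w^*=\sup_rw$. Then
\begin{equation}\label{wB}
(1-2/L)\mB_*f\le w^*\le\mB_*f.
\end{equation}
A dot denotes differentiation in $\ell=\log r^2$. Direct computation and \eqref{Psi} give
\begin{equation}\label{kernel}
\begin{gathered}
\dot k=-\tfrac12\Div(zk)\ge-nk,\qquad\nabla k=-2nr^{-2}zk^\sharp,\qquad0\le k^\sharp\le L^2\bar k,\\
|\nabla\dot k|\lesssim L^3n^2r^{-1}\bar k,\qquad|\Delta\dot k|\lesssim L^4n^3r^{-2}\bar k.
\end{gathered}
\end{equation}

We compare the radius $r$ with the times $t=r^2/(4a)$. Let
\[
\gamma(a)=\frac{a^ne^{-a}}{\Gamma(n+1)},\qquad\mathcal I=\{a:\gamma(a)\ge L^{-2}n^{-1/2}\}\subset[n/2,2n].
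\]
Chebyshev's inequality, applied outside $|a-n|\le L\sqrt n$, gives $\int_{\mathcal I}\gamma\ge1-C/L$. We also have
\begin{equation}\label{ballheat}
\gamma(a)\frac{\one_{B_r}(z)}{|B_r|}=h_t(z)\,e^{\rho-a}\one_{\rho<a},\qquad\rho=\frac{|z|^2}{4t}.
\end{equation}
It follows that $\int\gamma w\dd a\le u$ for fixed $t$, and that $\mB_rf\le nu$ for $a\in\mathcal I$.

From now on all quantities are functions of $(x,t,a)$ with $a\in\mathcal I$. Put
\[
g=\frac{-\dot w}{n(w+u)}\le1,\qquad\Omega=\{g\ge L^{-3}\},\qquad\psi=\Psi(L^3g),\qquad\bar\psi=\psi+n^{-20}\one_\Omega,
\]
and
\[
[F]=\int_0^\infty\!\!\int_{\R^d}\int_{\mathcal I}F\,u^{p-1}\gamma\dd a\dd x\,\frac{\dd t}t,\qquad J=[-\psi\dot w].
\]
On $\Omega$ we have
\begin{equation}\label{Omega}
u\le L^3w,\qquad nw\le-L^3\dot w,\qquad\bar k*f\le2w.
\end{equation}

\begin{lemma}\label{lem:J}
We have $J\le D+Cp'/L$.
\end{lemma}

\begin{proof}
\emph{Step 1: a crude bound.} Let $s=n^{-5}t$. By \eqref{ballheat}, $\one_{B_r}/|B_r|\le nh_{t-s'}$ for $0\le s'\le s$. So \eqref{kernel} gives
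\[
|\dot w-\mG_s\dot w|\le\int_0^s\mG_{s'}|\Delta\dot w|\dd s'\le u,\qquad|\mG_s\dot w|\le r\mB_r|\nabla u_s|\le n^2\sqrt t\,\mG_{t-s}|\nabla u_s|.
\]
On $\Omega$ we have $|\dot w|\ge2u$. Hence $u^p\one_\Omega\le n^4t\,\mG_{t-s}(u_s^p|v_s|^2)$ by \eqref{jensen}, and $[u\one_\Omega]\le n^9p'$ by \eqref{diss}. In particular $E:=J+p'$ is finite, and by \eqref{Omega}
\begin{equation}\label{mass}
[n\bar\psi w]\le L^3E.
\end{equation}

\emph{Step 2: a covariance estimate.} Let
\[
V(x)=\int(z-2tv(x))\,k(z)f(x+z)\dd z,
\]
and define $V^\sharp$ in the same way from $k^\sharp$. On $\Omega$ put $\Theta=(|V|^2+L^{-4}|V^\sharp|^2)/(tw)$. We claim that
\begin{equation}\label{Theta}
[\bar\psi\Theta]\lesssim L^4n^{-1/4}E.
\end{equation}
Fix $x,t,a_0$, and let $a$ run over the points of $a_0+\mathbb Z$ with $(x,t,a)\in\Omega$. Let $y_a=(\gamma/(tuw))^{1/2}V$. By \eqref{ballheat}, $\sum_a\gamma\bar k\le4h_t$. The Cauchy--Schwarz inequality and \eqref{Omega} thus give, in the sense of quadratic forms,
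\[
\sum_ay_a\otimes y_a\le\frac8{tu}\int(z-2tv)^{\otimes2}h_t(z)f(x+z)\dd z=16\,\mathrm{Id}+32t\nabla v.
\]
The matrix on the left has the same nonzero eigenvalues as the Gram matrix of the $y_a$, whose diagonal entries are $|y_a|^2$. The function $(\lambda-16)_+^2$ is convex and non-decreasing. Therefore
\[
\sum_a(|y_a|^2-16)_+^2\le32^2t^2|\nabla v|^2.
\]
The same holds with $L^{-2}V^\sharp$ in place of $V$. Integrating over $a_0\in[0,1]$, we find that $\gamma\Theta\le u(32+\zeta)$ on $\Omega$, where $\int\zeta^2\dd a\lesssim t^2|\nabla v|^2$.

By \eqref{Omega} and \eqref{mass}, $[\bar\psi u/\gamma]\le L^5\sqrt n\,[\bar\psi w]\le L^8n^{-1/2}E$. Hence
\[
[\bar\psi\Theta]\lesssim[\bar\psi u/\gamma]+[\bar\psi u/\gamma]^{1/2}\av{t^2|\nabla v|^2}^{1/2}\lesssim L^4n^{-1/4}E,
\]
where we used \eqref{heat2}. This proves \eqref{Theta}.

\emph{Step 3: integration by parts.} By \eqref{kernel},
\[
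\dot w=\Div\big(twv+\tfrac12V\big),\qquad t\nabla w=\frac n{2a}\big(2t(k^\sharp*f)v+V^\sharp\big).
\]
Since $\Div v=\Delta u/u-|v|^2$ and $k^\sharp*f\ge0$, it follows that
\[
-\dot w\le t|v|^2w+\frac{t|\Delta u|}u\,w+|v||V^\sharp|-\tfrac12\Div V.
\]
We test this against $\psi u^{p-1}$, which is smooth and compactly supported in $x$. This gives
\begin{equation}\label{Jsplit}
J\le[\psi t|v|^2w]+\big[\psi wt|\Delta u|/u\big]+\big[\psi|v|(|V|+|V^\sharp|)+|\nabla\psi||V|\big].
\end{equation}
Splitting according to $\mathcal H$ and using $\int\gamma w\dd a\le u$, we bound the first term by $D+L^{-4}[n\psi w]\le D+E/L$. The second term is at most
\[
[\psi w]^{1/2}\av{(t\Delta u/u)^2}^{1/2}\lesssim L^{3/2}n^{-1/2}E.
\]
For the third term, \eqref{Psi}, \eqref{kernel}, and \eqref{Omega} give $|\nabla\psi|\lesssim L^7\bar\psi(\sqrt{n/t}+|v|)$. The definition of $V$ gives $2t|v|w\le rw+|V|$, so $\sqrt{tw}\,|v|\lesssim\sqrt{nw}+\sqrt\Theta$ on $\Omega$. By \eqref{mass} and \eqref{Theta}, the third term is therefore
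\[
\lesssim L^7\big[\bar\psi(\sqrt{nw\Theta}+\Theta)\big]\lesssim L^{11}n^{-1/8}E\le E/L.
\]
Thus $J\le D+C(J+p')/L$, and the lemma follows.
\end{proof}

\subsection{Conclusion of the proof}
Let $\ep=L^2/n$. Proposition \ref{prop}(a) with $\theta=0$ and \eqref{duhamel} give
\begin{equation}\label{smoothpart}
\|(S^\ep-\mG)_*\|_p\lesssim p'/L.
\end{equation}
Fix $x$ and regard $w$ as a function of $\ell$. The kernel $k$ is radial, nonnegative, and of mass at most $1$. So \eqref{xi} gives $\E w(\ell+\xi_\ep)\le S_*^\ep f(x)$ for every $\ell$. By Lemma \ref{lem:xi}, $\mathbb P(|\xi_\ep|>\ep)\lesssim1/L$. Hence every interval $[\ell,\ell+2\ep]$ contains a point at which $w\le(1+C/L)S_*^\ep f(x)$.

Since $\psi=1$ where $g\ge2L^{-3}$, for each $a\in\mathcal I$ we have
\[
-\dot w\le2nL^{-3}(w^*+\mG_*f)-\psi\dot w.
\]
Integrate this from $\ell$ to the point just found, and average in $a$. We obtain
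\[
w^*\le(1+C/L)(S_*^\ep f+Y)+\frac4L(w^*+\mG_*f),\qquad Y=\sup_\ell\int_\ell^{\ell+2\ep}\!\!\int_{\mathcal I}(-\psi\dot w)\gamma\dd a\dd\ell'.
\]
We have $0\le-\psi\dot w\le n^2u$, and $\mathrm d\ell=\mathrm dt/t$ for fixed $a$. H\"older's inequality therefore gives $\|Y\|_p^p\le n^{2(p-1)}J\le(1+C/L)J$. Using $y\le1+y^p$ and Lemmas \ref{lem:doob} and \ref{lem:J}, we get
\[
\|\mG_*f\|_p+\|Y\|_p\le2+\|\mG_*f\|_p^p+D+Cp'/L\le(1+C/L)p'.
\]
Together with \eqref{smoothpart} and \eqref{wB}, this yields $\|\mB_*f\|_p\le(1+C/L)p'$. \qed

\section{Concluding remarks - the critical window}\label{sec:rem}

We have not optimized the exponent $1/100$ in Theorem \ref{thm:ball}. For spheres, Corollary \ref{cor} gives the asymptotic value of $\|\mS_*\|_p$ when $(d-p')/\sqrt d\to\infty$, but only its order when $d-p'=O(\sqrt d)$. In that window the lower bound \eqref{power} is asymptotic to $p'\sqrt{d/(2\pi)}/(d-p')$. We leave open whether it and \eqref{chain} together are sharp.

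\begin{Que}
Is it true that, as $d\to\infty$,
\[
\|\mS_*\|_p=(1+o(1))\,p'\max\Big\{1,\frac{\sqrt{d/(2\pi)}}{d-p'}\Big\}
\]
uniformly in $p>d/(d-1)$?
\end{Que}

\end{document}
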